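\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\scrN}{\mathcal{N}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\HDZ}{\mathsf{HDZ}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\leK}{\le_{\mathrm K}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmk*}{Remark}

\title{The cardinal invariants of Hausdorff null ideals do not depend on the dimension in homogeneous or convex spaces}
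\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\scrN^s_X$ be the $s$-dimensional Hausdorff null ideal of a metric space $X$.
Goto proved that its covering number and uniformity do not depend on $s\in(0,\dimH X)$ when $X$ is Cantor space.
We prove this for every complete separable homogeneous space, every closed convex subset of a separable Banach space, and every analytic space of finite packing dimension.
The main step is a criterion in terms of a linear bound on metric entropy.
No superlinear bound suffices: there are compact spaces satisfying any prescribed superlinear bound in which any two dimensions can be separated by forcing.
We also show that Goto's conjecture on the ideal of sets of dimension zero is independent of ZFC.
\end{abstract}

\section{Introduction}

Every metric space $X$ carries the $\sigma$-ideals
\[
\scrN^s_X=\{A\subseteq X:\Haus^s(A)=0\}\quad(s>0),\qquad \HDZ_X=\bigcap_{s>0}\scrN^s_X,
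\]
where $\Haus^s$ is the $s$-dimensional Hausdorff measure~\cite{Mattila}.
We omit the subscript when $X$ is $2^\omega$ with the metric $2^{-\min\{n:x(n)\ne y(n)\}}$, and we write $\scrN$ for the Lebesgue null ideal.
Earlier work on the cardinal invariants of these ideals includes the following.
\begin{enumerate}
\item If $X$ is analytic and $\Haus^s(X)>0$, then $\scrN^s_X$ has the same additivity and cofinality as $\scrN$ (Fremlin \cite[534B]{Fremlin}; see also \cite{GotoAdd}).
\item For $0<s<1$, each of $\non(\scrN^s)<\non(\scrN)$ and $\cov(\scrN)<\cov(\scrN^s)$ is consistent (Shelah--Stepr\=ans \cite{SS}, Elekes--Stepr\=ans \cite{ES}).
\item Neither $\cov(\scrN^s)$ nor $\non(\scrN^s)$ depends on $s\in(0,1)$, and the latter equals $\non(\HDZ)$ (Goto \cite{Goto}).
Goto's proofs use the Furstenberg set theorem of Ren and Wang \cite{RW} and a zero--one law of Y.~Wang \cite{Wang}.
He had earlier obtained independence of $s$ under $\mathfrak c=\aleph_2$ \cite{GotoLarge}.
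\end{enumerate}

The third result answers questions from \cite{SS,ES}.
We ask in which metric spaces it remains true, that is, when
\begin{equation}\tag{$*$}\label{star}
\cov(\scrN^s_X)=\cov(\scrN^t_X)\quad\text{and}\quad\non(\scrN^s_X)=\non(\scrN^t_X)\qquad(0<s<t<\dimH X).
\end{equation}
By the second result, one cannot allow $t=\dimH X$.
A related conjecture of Goto \cite[Section~2]{GotoCI} says that $\HDZ_X$ and $\HDZ$ have the same covering number and uniformity whenever $X$ is compact and $0<\Haus^s(X)<\infty$ for some $s>0$.

Our main result, Theorem~\ref{thm:main}, is that \eqref{star} holds in
\begin{enumerate}[(a)]
\item every complete separable metric space that is \emph{homogeneous}, meaning that its isometry group is transitive;
\item every closed convex subset of a separable Banach space;
\item every analytic metric space of finite packing dimension.
\end{enumerate}
Class (a) contains every locally compact Polish group with any compatible left-invariant metric.
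No doubling or finite-dimensionality assumption is made in (a) or (b).
In case (c), the common values are $\cov(\HDZ)$ and $\non(\HDZ)$, and Goto's conjecture holds.
Case (a) cannot be proved by identifying the invariants with those of Cantor space, since for some compact groups they are consistently different (Corollary~\ref{cor:conj}).

To state the underlying criterion, let $Y$ be a totally bounded metric space and $\mu$ a compactly supported Borel probability measure on a metric space. With logarithms to base $2$, put
\begin{align*}
E_Y(r)&=\log\,(\text{least number of sets of diameter $\le r$ covering $Y$}),\\
I_\mu(r)&=-\log\sup\{\mu(D):D\text{ closed},\ \diam D\le r\},\qquad
\dim\mu=\liminf_{r\to0}\frac{I_\mu(r)}{\log(1/r)}.
\end{align*}
For a measure on a compact space $X$, we always have $I_\mu\le E_X$.
Suppose conversely that
\[
E_X(r)\le C\,I_\mu(r^C)
\]
for some $C\ge 1$ and all small $r$.
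Then the covering number and uniformity of $\scrN^s_X$ are constant for $0<s<\dim\mu$ (Theorem~\ref{thm:compare}).
This linear bound is optimal.
Whenever $g(x)/x\to\infty$, there is a compact space with $E_X(r)\le g(I_\mu(r))$ for small $r$ and $\dim\mu=\dimH X=1$ in which, for any $0<s<t<1$, both equalities in \eqref{star} consistently fail (Theorem~\ref{thm:forcing}).
In particular, ZFC does not prove \eqref{star} for all compact metric spaces.

Our main tool is a random function of two variables, which takes the place of the point--line incidences in \cite{Goto}.
We use it to choose generic points one after another, as is done there.
Its construction adapts the usual probabilistic construction of randomness condensers; compare the work of Goodman, Li and Zuckerman on block sources \cite{GLZ} and Zimand's extraction of dimension from two sequences \cite{Zimand}.
The forcing argument follows the linkedness method of Kamo and Osuga \cite{KO}.

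We also use the ultrametric skeleton theorem of Mendel and Naor \cite{MN}.
It states that for each $0<\varepsilon<1$ there is a constant $C_\varepsilon$ with the following property.
For every Borel probability measure $\mu$ on a compact metric space $(K,d)$, there are a compact set $S\subseteq K$, an ultrametric $\rho$ on $S$ with $d\le\rho\le C_\varepsilon d$, and a Borel probability measure $\nu$ on $S$ such that
\begin{equation}\label{eq:MN}
\nu(B(x,r))\le\mu(B(x,C_\varepsilon r))^{1-\varepsilon}\qquad(x\in K,\ r>0).
\end{equation}
Here and below, $B(x,r)$ is the closed $d$-ball.

Finally, let $\I$ be a proper $\sigma$-ideal on $X$ containing all singletons.
Then $\cov(\I)$ is the least number of members of $\I$ needed to cover $X$, and $\non(\I)$ is the least size of a subset of $X$ outside $\I$.
If $X=\bigcup_{i\in\omega}Y_i$, then
\begin{equation}\label{eq:pieces}
\cov(\I)=\sup_{Y_i\notin\I}\cov(\I\res Y_i),\qquad \non(\I)=\min_{Y_i\notin\I}\non(\I\res Y_i).
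\end{equation}
Since $\scrN^s_X\subseteq\scrN^t_X$ for $s<t$, the content of \eqref{star} is that $\cov(\scrN^s_X)\le\cov(\scrN^t_X)$ and $\non(\scrN^t_X)\le\non(\scrN^s_X)$.

\section{\texorpdfstring{$\cov(\scrN^s)=\cov(\HDZ)$}{cov(Ns) = cov(HDZ)}}

Let $\I$ and $\J$ be downward closed families of subsets of $X$ and $Y$, respectively.
The Kat\v etov relation $\I\leK\J$ means that some $f:Y\to X$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$.
The Fubini product is
\[
\I\otimes\J=\bigl\{A\subseteq X\times Y:\{x:A_x\notin\J\}\in\I\bigr\}.
\]
It is associative, and it is monotone in each factor with respect to $\leK$.
Write $\I\sqsubseteq\J$ if $\I\leK\J^{\otimes m}$ for some $m\ge1$.
This relation is transitive.

\begin{lem}\label{lem:card}
If $\I\sqsubseteq\J$ are proper $\sigma$-ideals containing all singletons, then $\cov(\J)\le\cov(\I)$ and $\non(\I)\le\non(\J)$.
\end{lem}
\begin{proof}
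Let $f:Y^m\to X$ witness $\I\leK\J^{\otimes m}$.
If $Z\notin\J$, then $Z^m\notin\J^{\otimes m}$, so $f[Z^m]\notin\I$. This set has size at most $|Z|$.

Given fewer than $\cov(\J)$ members of $\J^{\otimes m}$, we can choose a first coordinate at which all their sections lie in $\J^{\otimes(m-1)}$.
Continuing, we find a point outside all of them.
Applying this to preimages under $f$ shows that fewer than $\cov(\J)$ members of $\I$ do not cover $X$.
\end{proof}

\begin{lem}\label{lem:covers}
Let $r_j$ decrease strictly to $0$, and let $A\in\scrN^t_X$.
There are families $\mathcal D_j$, each consisting of at most $r_{j+1}^{-t}$ sets of diameter at most $r_j$, such that $A\subseteq\limsup_j\bigcup\mathcal D_j$.
\end{lem}
\begin{proof}
Choose sets $D_i$ and numbers $0<\delta_i\le r_0$ such that $\diam D_i\le\delta_i$, $\sum_i\delta_i^t\le1$, and each point of $A$ lies in $D_i$ for infinitely many $i$.
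Put $D_i$ into $\mathcal D_j$ when $r_{j+1}<\delta_i\le r_j$.
\end{proof}

In the other direction, we use the standard fact that $\limsup_i D_i$ is $\Haus^s$-null whenever $\sum_i(\diam D_i)^s<\infty$.

\begin{lem}\label{lem:random}
Let $\alpha,\beta:\omega\to\omega$ be nondecreasing.
Suppose that for all large $n$ we are given integers $0\le p_n<n$ and $L_n\ge1$ and a real $h_n\ge0$ with
\begin{equation}\label{eq:param}
L_n\bigl(n-p_n-\beta(n)-h_n\bigr)\ge\alpha(n)+2n.
\end{equation}
Then there is a continuous $F:2^\omega\times2^\omega\to2^\omega$ with the following property.
For all large $n$ and every $\psi\subseteq2^n$ with $|\psi|\le2^{h_n}$, there is $U\subseteq2^{\alpha(p_n)}$ such that $|U|\le|\psi|$ and
\[
x\res\alpha(p_n)\notin U\quad\Longrightarrow\quad
\bigl|\{y\res\beta(p_n):F(x,y)\res n\in\psi\}\bigr|<L_n.
\]
\end{lem}
\begin{proof}
Choose independent fair bits $\xi(k,u,v)$ for $k\in\omega$, $u\in2^{\alpha(k)}$ and $v\in2^{\beta(k)}$. Put
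\[
F(x,y)(k)=\xi\bigl(k,x\res\alpha(k),y\res\beta(k)\bigr).
\]
Suppose that the conclusion fails at $n$ for a set $\psi$ of size $H$. Then $H\ge1$, and there are $x_a$ and $y_{ab}$, for $a<H$ and $b<L_n$, such that
\begin{itemize}
\item the strings $x_a\res\alpha(p_n)$ are distinct;
\item for each $a$, the strings $y_{ab}\res\beta(p_n)$ are distinct;
\item $F(x_a,y_{ab})\res n\in\psi$ for all $a,b$.
\end{itemize}
Only $\psi$, $x_a\res\alpha(n)$ and $y_{ab}\res\beta(n)$ matter, and there are at most $2^{H(n+\alpha(n)+L_n\beta(n))}$ choices for these.
For a fixed choice satisfying the first two conditions, the bits $F(x_a,y_{ab})(k)$ with $p_n\le k<n$ are independent.
So the third condition has probability at most $2^{-HL_n(n-p_n-h_n)}$.
By \eqref{eq:param}, the probability of failure at $n$ is at most $\sum_{H\ge1}2^{-nH}$.
This is summable in $n$, so almost every $F$ works.
\end{proof}

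\begin{thm}\label{thm:cantor}
There is a continuous $F:2^\omega\times2^\omega\to2^\omega$ such that $F^{-1}[A]\in\HDZ\otimes\HDZ$ whenever $\dimH A<1$.
Consequently, $\cov(\scrN^s)=\cov(\HDZ)$ and $\non(\scrN^s)=\non(\HDZ)$ for all $0<s<1$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:random} with
\[
\alpha(n)=L_n=n^2,\qquad\beta(n)=\lfloor\sqrt n\rfloor,\qquad p_n=\lceil n^{2/3}\rceil,\qquad h_n=n-3n^{2/3}.
\]
The left side of \eqref{eq:param} is eventually at least $n^{8/3}$.

Let $\dimH A<1$.
By Lemma~\ref{lem:covers}, there are $\psi_n\subseteq2^n$, with $|\psi_n|\le2^{h_n}$ for large $n$, such that every $z\in A$ satisfies $z\res n\in\psi_n$ infinitely often.
Let $U_n$ correspond to $\psi_n$, and put $B=\{x:(\exists^\infty n)\ x\res\alpha(p_n)\in U_n\}$.
For every $\sigma>0$,
\[
\sum_n2^n2^{-\sigma n^{4/3}}<\infty\qquad\text{and}\qquad\sum_nn^22^{-\sigma(n^{1/3}-1)}<\infty.
\]
The first sum shows that $B\in\HDZ$.
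The second shows that $\{y:F(x,y)\in A\}\in\HDZ$ for each $x\notin B$.
The equalities follow from Lemma~\ref{lem:card} and $\HDZ\subseteq\scrN^s$.
\end{proof}

\section{\texorpdfstring{$\cov(\scrN^s_Y)\le\cov(\scrN^t_X)$ and $\non(\scrN^t_X)\le\non(\scrN^s_Y)$}{Comparing two spaces}}

Let $a=(a_j)$ be a nondecreasing unbounded sequence of natural numbers, and let $c>0$.
Let $\scrS(a,c)$ consist of all subsets of the sets
\begin{equation}\label{eq:slalom}
\{z\in2^\omega:(\exists^\infty j)\ z\res a_j\in\psi_j\},\qquad\text{where }\psi_j\subseteq2^{a_j}\text{ and }|\psi_j|\le2^{cj}.
\end{equation}
It is enough to check the size bound for large $j$.
The point of the next lemma is that it needs no upper bound on $a$. The sequence may have arbitrarily large jumps and arbitrarily long constant stretches.

\begin{lem}\label{lem:amplify}
If $0<c<\liminf_ja_j/j$, then $\scrS(a,c)\sqsubseteq\scrS(Ma,\sigma)$ for every integer $M\ge1$ and every $\sigma>0$.
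\end{lem}
\begin{proof}
Choose an integer $m$ with $m\sigma>c$. We first observe that
\begin{equation}\label{eq:interleave}
\scrS(mMa,m\sigma)\leK\scrS(Ma,\sigma)^{\otimes m}.
\end{equation}
Indeed, interleaving $m$ sequences identifies $2^{mMa_j}$ with $(2^{Ma_j})^m$.
In a subset of this product of size at most $2^{m\sigma j}$, at most $2^{\sigma j}$ first coordinates have a section of size greater than $2^{(m-1)\sigma j}$.
Thus \eqref{eq:interleave} follows by induction on the number of factors.
It remains to prove
\begin{equation}\label{eq:twofactors}
\scrS(a,c)\leK\scrS(mMa,m\sigma)\otimes\scrS(Ma,\sigma).
\end{equation}

Choose $0<u<\liminf_j a_j/j$, $0<\theta<1$ and $\gamma>1$ with $c\gamma<\theta u$.
Put $\varepsilon=(1-\theta)/4$ and $D=2mM\gamma$.
Let $F$ be given by Lemma~\ref{lem:random} for
\[
p_n=\beta(n)=\lceil\varepsilon n\rceil,\quad\alpha(n)=\lceil Dn/\varepsilon\rceil,\quad h_n=\theta n,\quad L_n=L=\lceil(D/\varepsilon+3)/\varepsilon\rceil.
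\]
Condition \eqref{eq:param} holds because $n-p_n-\beta(n)-h_n\ge\varepsilon n$ for large $n$.
Note that $\alpha(p_n)\ge Dn$ and $\beta(p_n)\ge\varepsilon^2n$.

We group the indices according to the size of $a_j$. Put
\[
J_i=\{j:\gamma^i\le a_j<\gamma^{i+1}\},\qquad n_i=\lfloor\gamma^i\rfloor,\qquad j_i=\max J_i.
\]
Throughout, $i$ ranges over sufficiently large integers for which the finite set $J_i$ is nonempty.

Let $A$ be the set in \eqref{eq:slalom}, and put $\Psi_i=\{w\res n_i:w\in\psi_j,\ j\in J_i\}$.
Every $z\in A$ satisfies $z\res n_i\in\Psi_i$ for infinitely many $i$.
Since $j_i<\gamma^{i+1}/u$, we have
\[
|\Psi_i|\le(j_i+1)2^{cj_i}\le\min\{2^{\theta n_i},2^{m\sigma j_i}\}.
\]
Let $U_i$ correspond to $\Psi_i$ in Lemma~\ref{lem:random}, and let $B$ be the set of $x$ that extend a member of $U_i$ for infinitely many $i$.
The strings in $U_i$ have length at least $Dn_i\ge mMa_{j_i}$, and the map $i\mapsto j_i$ is injective.
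Hence $B\in\scrS(mMa,m\sigma)$.

Fix $x\notin B$.
Let $k_i$ be the largest $k$ with $Ma_k\le\varepsilon^2n_i$. For large $i$, the set
\[
V_i=\{y\res Ma_{k_i}:F(x,y)\res n_i\in\Psi_i\}
\]
has fewer than $L$ elements.
Since $a_{k_i}<\gamma^i\le a_{j_i}$, we have $k_i<j_i$, and therefore
\[
\frac{\varepsilon^2n_i}{M}<a_{k_i+1}<\gamma^{i+1}.
\]
So the fibres of $i\mapsto k_i$ have bounded size, and the sets $\bigcup\{V_i:k_i=k\}$ have size bounded independently of $k$.
If $F(x,y)\in A$, then $y\res Ma_k$ lies in the $k$th of these sets for infinitely many $k$.
Thus $\{y:F(x,y)\in A\}\in\scrS(Ma,\sigma)$, which proves \eqref{eq:twofactors}.
\end{proof}

The next two lemmas connect these families with metric spaces.

\begin{lem}\label{lem:code}
Let $Y$ be infinite and totally bounded, and let $\delta>0$.
There is $f:Y\to2^\omega$ such that, for all large $j$, the preimage of every cylinder of length at least $4E_Y(2^{-\delta j})$ has diameter at most $2^{-\delta j}$.
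\end{lem}
\begin{proof}
The sequence $v(j)=E_Y(2^{-\delta j})$ is nondecreasing and unbounded.
For each large $i$, let $j(i)$ be the largest $j$ with $v(j)\le2^i$.
Partition $Y$ into at most $2^{2^i}$ sets of diameter at most $2^{-\delta j(i)}$, and let $f(y)\res[2^i,2^{i+1})$ record the piece containing $y$.
Set the remaining bits to $0$.
Given a large $j$, take the least $i$ with $v(j)\le2^i$.
Then $j(i)\ge j$ and $2^{i+1}\le4v(j)$, as required.
\end{proof}

In the following proof we arrange an ultrametric subset along an interval, as Keleti, M\'ath\'e and Zindulka do in \cite{KMZ}.

\begin{lem}\label{lem:target}
Let $\mu$ be a compactly supported Borel probability measure on $X$, and let $0<t<\dim\mu$.
There are $a$ and $0<c<\liminf_ja_j/j$ such that $\scrN^t_X\leK\scrS(a,c)$ and $I_\mu(2^{-j/2})\le3a_j$ for all large $j$.
\end{lem}
\begin{proof}
Choose $0<\varepsilon<1/2$ with $(1-\varepsilon)\dim\mu>t$.
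Apply the Mendel--Naor theorem to the support of $\mu$ to obtain $S$, $\rho$ and $\nu$.

For $n\in\mathbb Z$, the closed $\rho$-balls of radius $2^{-n}$ form a finite partition of $S$. These partitions start with $\{S\}$ and become finer as $n$ grows.
Assign to each such ball $B$ a possibly empty half-open subinterval of $[0,1)$ of length $\nu(B)$, so that the interval of a ball is partitioned by those of its sub-balls at the next level.
Each $x\in[0,1)$ determines a decreasing sequence of balls, whose intersection is a point $e_0(x)$.
Define $e:2^\omega\to X$ by $e(z)=e_0\bigl(\sum_iz(i)2^{-i-1}\bigr)$, sending the constant sequence $1$ to an arbitrary point.

Let $D\subseteq X$ have diameter at most $2^{-j}$.
Then $D\cap S$ lies in one of our $\rho$-balls of radius at most $2C_\varepsilon2^{-j}$, which in turn lies in a $d$-ball of that radius.
By \eqref{eq:MN}, the set $e_0^{-1}[D]$ lies in an interval of length at most $2^{-a_j}$, where
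\[
a_j=\bigl\lfloor(1-\varepsilon)I_\mu(4C_\varepsilon^22^{-j})\bigr\rfloor.
\]
Hence $e^{-1}[D]$ is covered by four cylinders of length $a_j$.

The sequence $a$ is nondecreasing, $\liminf_ja_j/j>t$, and $I_\mu(2^{-j/2})\le3a_j$ for large $j$.
Choose $c$ with $t<c<\liminf_ja_j/j$.
Since $4\cdot2^{t(j+1)}\le2^{cj}$ for large $j$, Lemma~\ref{lem:covers} gives $e^{-1}[A]\in\scrS(a,c)$ for all $A\in\scrN^t_X$.
\end{proof}

\begin{thm}\label{thm:compare}
Let $\mu$ be a compactly supported Borel probability measure on a metric space $X$, and let $0<t<\dim\mu$.
Let $Y$ be a totally bounded metric space such that
\[
E_Y(r)\le C\,I_\mu(r^C)
\]
for some $C\ge1$ and all small $r$.
Then, for every $s>0$ with $\Haus^s(Y)>0$,
\[
\cov(\scrN^s_Y)\le\cov(\scrN^t_X)\qquad\text{and}\qquad\non(\scrN^t_X)\le\non(\scrN^s_Y).
\]
In particular, if $Y=X$, both invariants are constant on $(0,\dim\mu)$.
\end{thm}
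\begin{proof}
The ideal $\scrN^t_X$ is proper by the mass distribution principle.
Take $a$ and $c$ from Lemma~\ref{lem:target}, and put $\delta=1/(2C)$, $M=\lceil12C\rceil$ and $\sigma=s\delta/2$.
For large $j$,
\[
4E_Y(2^{-\delta j})\le4C\,I_\mu(2^{-j/2})\le Ma_j.
\]
Since $\sum_j2^{\sigma j}2^{-s\delta j}<\infty$, the map in Lemma~\ref{lem:code} witnesses $\scrS(Ma,\sigma)\leK\scrN^s_Y$.
By Lemma~\ref{lem:amplify},
\[
\scrN^t_X\leK\scrS(a,c)\sqsubseteq\scrS(Ma,\sigma)\leK\scrN^s_Y.
\]
Now apply Lemma~\ref{lem:card}.
\end{proof}

\section{\texorpdfstring{$\cov(\scrN^s_X)=\cov(\scrN^t_X)$ and $\non(\scrN^s_X)=\non(\scrN^t_X)$}{Independence of the dimension}}

The spaces in (a) and (b) that are not locally compact are handled by a simpler argument.

\begin{lem}\label{lem:baire}
Let $X$ be separable.
Suppose that there are $e:\omega^\omega\to X$ and a sequence $r_j$ decreasing strictly to $0$ such that $d(e(z),e(z'))>r_j$ whenever $z(j)\ne z'(j)$.
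Then $X$ satisfies \eqref{star}.
\end{lem}
\begin{proof}
Given $0<s<t$, choose $\delta_j>0$ with $\sum_jr_{j+1}^{-t}\delta_j^s<\infty$.
For each $j$, partition $X$ into countably many sets of diameter at most $\delta_j$, and let $f(x)(j)\in\omega$ be the index of the piece containing $x$.
The preimage under $e\circ f$ of a set of diameter at most $r_j$ has diameter at most $\delta_j$.
By Lemma~\ref{lem:covers}, $e\circ f$ witnesses $\scrN^t_X\leK\scrN^s_X$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be one of the following:
\begin{enumerate}[(a)]
\item a complete separable homogeneous metric space;
\item a closed convex subset of a separable Banach space;
\item an analytic metric space of finite packing dimension.
\end{enumerate}
Then $\cov(\scrN^s_X)=\cov(\scrN^t_X)$ and $\non(\scrN^s_X)=\non(\scrN^t_X)$ for all $0<s,t<\dimH X$.
In case (c), these values are $\cov(\HDZ_X)=\cov(\HDZ)$ and $\non(\HDZ_X)=\non(\HDZ)$.
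\end{thm}
\begin{proof}
We may assume that $\dimH X>0$. We begin with the last case.

\smallskip
(c) Let $0<t<\dimH X$.
By Howroyd's theorem \cite{Howroyd}, $X$ has a compact subset of positive $\Haus^u$-measure for some $u>t$.
Frostman's lemma \cite[Theorem~8.17]{Mattila} gives a probability measure $\mu$ on this subset with $\dim\mu\ge u$.
Theorem~\ref{thm:compare} applies with $Y=2^\omega$. Together with Theorem~\ref{thm:cantor}, it gives
\[
\cov(\HDZ)\le\cov(\scrN^t_X)\le\cov(\HDZ_X),\qquad\non(\HDZ_X)\le\non(\scrN^t_X)\le\non(\HDZ).
\]

Since the packing dimension is finite, $X$ is a countable union of sets $Y$ with $E_Y(r)=O(\log(1/r))$.
For each infinite such $Y$, Lemma~\ref{lem:code} gives $f:Y\to2^\omega$ and $\eta>0$ such that cylinders of large length $n$ have preimages of diameter at most $2^{-\eta n}$.
Thus $\HDZ\leK\HDZ_Y$.
By \eqref{eq:pieces}, $\cov(\HDZ_X)\le\cov(\HDZ)$ and $\non(\HDZ)\le\non(\HDZ_X)$, so equality holds throughout.

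\smallskip
(a) Call a set $r$-separated if its distinct points have distance greater than $r$.
Suppose first that no ball is totally bounded.
Put $R_0=1$. Given $R_j$, use homogeneity to choose $0<r_j\le R_j$ such that every ball of radius $R_j$ contains an infinite $3r_j$-separated set, and put $R_{j+1}=r_j/2$.
Choose points $x_w$, for $w\in\omega^{<\omega}$, so that the points $x_{w^\frown k}$ enumerate such a set in $B(x_w,R_{|w|})$ without repetition.
Since $\sum_{i>j}R_i\le r_j$, the map $e(z)=\lim_jx_{z\res j}$ satisfies the hypothesis of Lemma~\ref{lem:baire}.

Otherwise, after rescaling the metric, all balls of radius $2$ are compact.
For $R\le2$, let $P(R,r)$ be the largest size of an $r$-separated subset of a ball of radius $R$. This does not depend on the centre.
Placing $\delta$-separated sets in the $r$-balls around the points of a $3r$-separated set gives
\[
P(2,\delta)\ge P(1,3r)\,P(r,\delta)\qquad(0<\delta\le r\le1).
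\]
Fix $o\in X$, and let $\mu_\delta$ be the uniform probability measure on a largest $\delta$-separated subset of $B(o,2)$.
It gives each ball of radius $r\in[\delta,1]$ measure at most $1/P(1,3r)$.
A weak limit point $\mu$, as $\delta\to0$, satisfies the same bound on open balls of every radius $r\le1$.

Every ball $Y$ of radius $1$ is covered by $P(1,3r)$ balls of radius $3r$. Therefore
\[
E_Y(6r)\le I_\mu(r/2)\qquad(0<r\le1).
\]
As $X$ is a countable union of isometric copies of $Y$, it follows that $\dim\mu\ge\dimH Y=\dimH X$.
It also follows that $E_Y(r)\le I_\mu(r^2)$ for small $r$.
Theorem~\ref{thm:compare} and \eqref{eq:pieces} now give \eqref{star}.

\smallskip
(b) By (c), we may assume that the affine span of $X$ is infinite-dimensional.
Suppose first that $X$ contains an infinite $\delta$-separated set $\{x_k:k\in\omega\}$ of finite diameter $R$.
Choose $0<\gamma<1$ with $\gamma R/(1-\gamma)<\delta/2$.
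Then Lemma~\ref{lem:baire} applies to
\[
e(z)=(1-\gamma)\sum_j\gamma^jx_{z(j)},\qquad r_j=(1-\gamma)\gamma^j\delta/2.
\]

Otherwise, fix $o\in X$. Each set $Y=X\cap B(o,k)$, for $k\ge1$, is compact and convex, and contains simplices of every dimension.
Let $D_n$ be a maximal $2^{-n}$-separated subset of $Y$.
Choose $\xi_n\in D_n$ uniformly and independently, and let $\mu$ be the distribution of $\sum_{n\ge1}2^{-n}\xi_n\in Y$.
When all terms but the $n$th are fixed, the $|D_n|$ possible sums are $4^{-n}$-separated. Hence
\[
I_\mu(4^{-n})\ge\log|D_n|\ge E_Y(2^{1-n}).
\]
So $E_Y(r)\le I_\mu(r^3)$ for small $r$.
Since $E_Y(r)/\log(1/r)\to\infty$, we also have $\dim\mu=\infty$.
Theorem~\ref{thm:compare} and \eqref{eq:pieces} again give \eqref{star}.
\end{proof}

\begin{rmk*}
In cases (a) and (b), the common uniformity is also $\non(\HDZ_X)$, because this cardinal equals $\min_s\non(\scrN^s_X)$.
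We do not know whether the common covering number is always $\cov(\HDZ_X)$ in these two cases.
\end{rmk*}

\section{\texorpdfstring{$\cov(\scrN^t_X)<\cov(\scrN^s_X)$ and $\non(\scrN^s_X)<\non(\scrN^t_X)$}{Dependence on the dimension}}

We now show that the linear bound in Theorem~\ref{thm:compare} is optimal.
In forcing extensions, the spaces below are reinterpreted from their defining sequences.

Fix $g:[0,\infty)\to[0,\infty)$ with $g(x)/x\to\infty$.
Let $\Lambda=\mathbb Q\cap(0,1]$, and partition the positive integers into infinite sets $J_q$, for $q\in\Lambda$.
Put $l_0=0$ and $R_0=1$. For $j\ge1$, put
\[
b_j=2^{R_{j-1}l_{j-1}+1},\qquad R_j=b_j^{\,j},
\]
and choose an integer $l_j\ge jR_j$ such that
\begin{itemize}
\item $g(x)\ge2R_jx$ for all $x\ge l_j$;
\item $ql_j$ is an integer greater than $R_{j-1}l_{j-1}$, where $j\in J_q$.
\end{itemize}
For each $q\in\Lambda$, define a strictly increasing sequence by
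\[
L^q_j=\begin{cases}ql_j&\text{if }j\in J_q,\\ R_jl_j&\text{otherwise.}\end{cases}
\]
Let $G_q$ be the group $2^\omega$ with the invariant ultrametric in which distinct $x,y$ have distance $2^{-l_j}$, where $j$ is largest with $x\res L^q_j=y\res L^q_j$.

Let $\lambda$ be the coin-tossing measure.
A cylinder of length $L^q_j$ has diameter $2^{-l_j}$ in $G_q$.
Its measure is at most the $q$th power of its diameter, with equality when $j\in J_q$.
Every set with at least two points lies in such a cylinder of the same diameter.
Thus $\Haus^q=\lambda$ on $G_q$, and $\dimH G_q=q$.

Enumerate $\Lambda$ as $q_0=1,q_1,\dots$.
Let $X$ be the disjoint union of the $G_{q_k}$ and one further point.
Multiply the metric on $G_{q_k}$ by $2^{-k}$, and put its points at distance $2^{-k}$ from all later pieces and from the extra point.
Then $X$ is a compact ultrametric space with $\Haus^1(X)=1$.
Let $\mu$ be the measure $\lambda$ on $G_1$.
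For $2^{-l_j}\le r<2^{-l_{j-1}}$, we have $I_\mu(r)=L^1_j\ge l_j$. Hence $\dim\mu=1$, and
\begin{equation}\label{eq:entropy}
E_X(r)\le\log(l_j2^{R_jl_j}+1)\le2R_jl_j\le g(I_\mu(r)).
\end{equation}

\medskip
Next we define the forcing.
A \emph{$q$-slalom} is a sequence $\varphi=(\varphi_j)_{j\ge1}$ with $\varphi_j\subseteq2^{L^q_j}$ and $|\varphi_j|\le2^{ql_j/2}$.
A point $x$ \emph{avoids} $\varphi$ if $x\res L^q_j\notin\varphi_j$ for all large $j$.
Covering by cylinders shows that for every $A\in\scrN^{q/2}_{G_q}$ there is a $q$-slalom avoided by no point of $A$.

For a family $\Phi$ of $q$-slaloms, let $\E(\Phi)$ consist of the pairs $(u,F)$ such that $u\in2^{<\omega}$, $F\subseteq\Phi\times\omega$ is finite, and the closed set
\[
K(u,F)=\{x\in[u]:x\res L^q_j\notin\varphi_j\text{ whenever }(\varphi,k)\in F\text{ and }j>k\}
\]
has positive $\lambda$-measure. Conditions are strengthened by extending both coordinates.
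Finitely many conditions have a common extension if the intersection of their sets $K(u,F)$ has positive measure.
In particular, $\E(\Phi)$ is ccc. Moreover,
\[
\varepsilon^q_j=\sum_{i\ge j}2^{ql_i/2-L^q_i}\longrightarrow0,
\]
so any $\varphi\in\Phi$ can be added to a condition, with a sufficiently large $k$.
Hence the union of the first coordinates in a generic filter is a real avoiding every member of $\Phi$.

For $p\in\Lambda$, a \emph{$p$-list} is a sequence $\chi=(\chi_j)_{j\in J_p}$ of nonempty sets $\chi_j\subseteq2^{L^p_j}$.
It has \emph{width $k$} if $|\chi_j|\le b_j^k$ for all $j$, and it is \emph{thin} if it has width $k$ for some $k\in\omega$.
A \emph{$p$-trap} is a $p$-list $\Psi$ with $|\Psi_j|\le R_j$ for all $j$.
It \emph{catches} $\chi$ if $\chi_j\subseteq\Psi_j$ for infinitely many $j\in J_p$.
Since $R_j\le l_j$, the set
\[
[\Psi]=\{x:(\exists^\infty j\in J_p)\ x\res L^p_j\in\Psi_j\}
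\]
has Hausdorff dimension zero, both in $G_p$ and in the usual Cantor space.

\begin{lem}\label{lem:step}
Let $p\ne q$, let $\Phi$ be a family of $q$-slaloms, and let $\dot\chi$ be an $\E(\Phi)$-name for a $p$-list of width $k$.
There is a $p$-list $\chi'$ of width $k+1$ such that every ground-model $p$-trap catching $\chi'$ is forced to catch $\dot\chi$.
\end{lem}
\begin{proof}
For $j\in J_p$ and $w\in2^{L^q_{j-1}}$, put
\[
Q_{j,w}=\{(u,F)\in\E(\Phi):|u|\le L^q_{j-1},\ |F|\le j,\ K(u,F)\cap[w]\ne\emptyset\}.
\]
For each $j$ there are at most $b_j$ such strings $w$, and $\lambda([w])\ge1/b_j$.
If $(u,F)\in Q_{j,w}$, then $w$ extends $u$ and meets all requirements of $F$ below level $j$. So
\[
\lambda([w]\setminus K(u,F))\le j\varepsilon^q_j.
\]
Since $j\notin J_q$ and $l_{j+1}\ge2^{R_jl_j}$, for large $j\in J_p$ we have
\[
\varepsilon^q_j\le2^{-(R_j-1)l_j}+\sum_{i>j}2^{-ql_i/2}\le2^{-(R_j-2)l_j}.
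\]
On the other hand, $L^p_j\le l_j$, so $\dot\chi_j$ has at most $N_j=2^{l_jb_j^k}$ possible values.
For large $j$ we have $R_j\ge b_j^k+3$, and therefore
\[
N_j\,j\varepsilon^q_j\le j2^{-l_j}<1/b_j.
\]
Thus any $N_j$ members of $Q_{j,w}$ have a common extension.
It follows that there is a possible value $\chi_{j,w}$ such that no member of $Q_{j,w}$ forces $\dot\chi_j\ne\chi_{j,w}$.
Put $\chi'_j=\bigcup_w\chi_{j,w}$, using arbitrary singletons for the finitely many remaining $j$.

Suppose that $\Psi$ catches $\chi'$.
Any given condition belongs to some $Q_{j,w}$ for every large $j\in J_p$.
For arbitrarily large such $j$, it therefore has an extension forcing $\dot\chi_j=\chi_{j,w}\subseteq\Psi_j$.
\end{proof}

Let $\kappa$ be regular and uncountable. For an indexed family of $p$-traps, consider the property
\begin{equation}\tag{$\dagger_{p,\kappa}$}
\text{every thin $p$-list is caught by all but fewer than $\kappa$ of the traps.}
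\end{equation}
A Cohen-generic $p$-trap catches every ground-model thin $p$-list.
Hence the traps added by a finite support product of Cohen forcings satisfy $(\dagger_{p,\aleph_1})$.
A point $x$ gives the list $(\{x\res L^p_j\})_{j\in J_p}$ of width $0$.
So $(\dagger_{p,\kappa})$ implies that every point lies in all but fewer than $\kappa$ of the sets $[\Psi]$.

The next lemma is the usual preservation argument for finite support iterations; see \cite[Chapter~6]{BJ}.

\begin{lem}\label{lem:iterate}
Property $(\dagger_{p,\kappa})$ is preserved by every finite support iteration of posets $\E(\Phi)$ in which each $\Phi$ either consists of $q$-slaloms for some $q\ne p$ or has size less than $\kappa$.
\end{lem}
\begin{proof}
We use induction on the length.
At a successor step of the first kind, apply Lemma~\ref{lem:step}.
At one of the second kind, $|\E(\Phi)|<\kappa$.
Given a name $\dot\chi$ for a list of width $k$, decide its entries along a decreasing sequence below each condition $r$, obtaining a list $\chi^r$ of width $k$.
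All but fewer than $\kappa$ traps catch every $\chi^r$, and these traps are forced to catch $\dot\chi$.

At limits of uncountable cofinality no new reals appear.
Suppose that the length has countable cofinality and that the property fails for a name $\dot\chi$ of width $k$.
For $\kappa$ many traps $\Psi^\alpha$, choose $r_\alpha$ and $j_\alpha$ such that $r_\alpha$ forces $\dot\chi_j\not\subseteq\Psi^\alpha_j$ for all $j\in J_p$ with $j\ge j_\alpha$.
We may assume that all $r_\alpha$ lie in one proper initial segment of the iteration.
By the ccc, some generic filter for that segment contains $r_\alpha$ for $\kappa$ many $\alpha$.
In the resulting extension, decide the entries of $\dot\chi$ along a decreasing sequence in the quotient.
This gives a thin list caught by none of these $\kappa$ traps, contrary to the induction hypothesis.
\end{proof}

\begin{thm}\label{thm:forcing}
Let $g(x)/x\to\infty$.
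There are a compact ultrametric space $X$ with $\Haus^1(X)=1$ and a probability measure $\mu$ on $X$ with $\dim\mu=1$ such that $E_X(r)\le g(I_\mu(r))$ for $0<r<1$ and the following hold.
\begin{enumerate}[(1)]
\item For all $0<s<t<1$, some ccc extension satisfies
\[
\cov(\scrN^t_X)<\cov(\scrN^s_X)\qquad\text{and}\qquad\non(\scrN^s_X)<\non(\scrN^t_X).
\]
\item For any regular uncountable cardinals $\kappa_q$ ($q\in\Lambda$), some ccc extension satisfies
\[
\cov(\scrN^s_X)=\sup_{q>s}\kappa_q\qquad\text{for all }0<s<1.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Take $X$ and $\mu$ as above. The entropy bound is \eqref{eq:entropy}.

\smallskip
(1) Choose a rational $q$ with $s<q<t$.
Add $\aleph_3$ Cohen $p$-traps for each $p\in\Lambda$.
Then iterate $\E(\Phi)$ with finite support for $\omega_2$ steps, where $\Phi$ is the set of all $q$-slaloms in the current model.

In the final model, any $\aleph_1$ many $q$-slaloms appear at a bounded stage, and the next generic real avoids them all. Hence
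\[
\non(\scrN^{q/2}_{G_q})\le\aleph_2\le\cov(\scrN^{q/2}_{G_q}).
\]
By Theorem~\ref{thm:main}(a), the same holds for $\scrN^s_{G_q}$.
So \eqref{eq:pieces} gives $\non(\scrN^s_X)\le\aleph_2\le\cov(\scrN^s_X)$.

For $p\ne q$, Lemma~\ref{lem:iterate} shows that $(\dagger_{p,\aleph_1})$ still holds.
Thus $\aleph_1$ of the dimension-zero sets $[\Psi]$ cover $G_p$, and every subset of $G_p$ of size at most $\aleph_2$ is contained in one of the sets $[\Psi]$.
The remaining piece $G_q$ is $\Haus^t$-null.
Therefore $\cov(\scrN^t_X)=\aleph_1$ and $\non(\scrN^t_X)\ge\aleph_3$.

\smallskip
(2) Put $\theta=(2^{\sup_q\kappa_q})^+$, and add $\theta$ Cohen $q$-traps for each $q$.
Follow this by a finite support iteration of length $\theta$ of posets $\E(\Phi)$, each $\Phi$ being a family of fewer than $\kappa_q$ many $q$-slaloms for some $q$.
Since $\theta$ is regular and $\theta^{<\kappa_q}=\theta$, bookkeeping ensures that every such family in the final model is used.

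Then $\cov(\scrN^{q/2}_{G_q})\ge\kappa_q$.
Lemma~\ref{lem:iterate} gives $(\dagger_{q,\kappa_q})$, and hence the reverse inequality.
By Theorem~\ref{thm:main}(a), $\cov(\scrN^s_{G_q})=\kappa_q$ whenever $0<s<q$.
If $q<s$, then $G_q$ is $\Haus^s$-null. If $q=s$, then
\[
\cov(\scrN^s_{G_q})=\cov(\scrN)\le\cov(\scrN^{1/2}_{G_1})=\kappa_1.
\]
The conclusion follows from \eqref{eq:pieces}.
\end{proof}

\begin{cor}\label{cor:conj}
It is consistent that there is a compact group $G$ with an invariant metric such that $\Haus^{1/2}(G)=1$ and, for all $0<s<1/2$,
\[
\cov(\HDZ)<\cov(\scrN^s_G)\le\cov(\HDZ_G),\qquad\non(\HDZ_G)\le\non(\scrN^s_G)<\non(\HDZ).
\]
Hence Goto's conjecture is independent of ZFC.
\end{cor}
\begin{proof}
Take $G=G_{1/2}$ in the model of Theorem~\ref{thm:forcing}(1) with $q=1/2$.
There $\non(\scrN^s_G)\le\aleph_2\le\cov(\scrN^s_G)$ for all $0<s<1/2$.
The sets $[\Psi]$ given by the $1$-traps belong to $\HDZ$, so $\cov(\HDZ)=\aleph_1$ and $\non(\HDZ)\ge\aleph_3$.
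Under CH, on the other hand, all the cardinals in the conjecture equal $\aleph_1$.
\end{proof}

\end{document}
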